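\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\res}{res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\can}{\mathsf{can}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The exact range of Artemev's conjecture]{Resonance transformations for the $(p,q)$ minimal string via $x-y$ swap: the exact range of Artemev's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
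Dekinga, Shadrin and Verlinde proved Artemev's conjecture that the $x-y$ swap of the $(2,2m+1)$ minimal string acts as a resonance transformation of the couplings. We decide the same question for every $(p,q)$ minimal string. Such a transformation exists if and only if the singularity $x^q=y^p$ is simple, that is, for $(2,2m+1)$, $(3,4)$ and $(3,5)$. For all other $(p,q)$ it exists on the relevant couplings, but no resonance transformation of the whole Kac table matches even the genus zero correlators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{\texorpdfstring{$(p,q)$}{(p,q)} minimal string theory}
The $(p,q)$ minimal string has one tachyon for each primary field in the Kac table of the $(p,q)$ minimal model. Its matrix model description is given by the Douglas string equation~\cite{Dou90}, or by topological recursion~\cite{EO07} on the Chebyshev curve of~\cite{SS04}. The times of the string equation have the same scaling dimensions as the tachyon couplings, and the two sets of variables are expected to differ by a nonlinear substitution that respects these dimensions~\cite{MSS91}. Such substitutions are called resonance transformations. They were studied in~\cite{BZ09} for $p=2$ and in~\cite{BDM14} for higher $p$.

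Belavin and Rud~\cite{BR15} found that, for $p=2$, exchanging the roles of $p$ and $q$ removes the need for the substitution in the sphere correlators with up to four points. Artemev~\cite{Art25} conjectured that in all genera the resonance transformation of~\cite{BZ09} is reproduced by the $x-y$ swap of the spectral curve. Dekinga, Shadrin and Verlinde~\cite{DSV26} proved this modulo terms that are polynomial in the cosmological constant. Alexandrov and Belavin~\cite{AB26} then compared four descriptions of the $p=2$ models, and recorded the equivalence of the two spectral curve descriptions as open beyond this series.

We answer this question for all $(p,q)$ in Theorem~\ref{thm:main}. The equivalence extends to the models $(3,4)$ and $(3,5)$, and to no others. These two models and the series $p=2$ are exactly the ones in which every tachyon coupling has positive dimension.

\subsection{\texorpdfstring{$x-y$}{x-y} swap}
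The differentials of topological recursion before and after the swap are related by a universal formula, proved in~\cite{ABDKS22}; see also~\cite{Hoc22}. For polynomial curves the swap is a form of the $p-q$ duality of~\cite{FKN92,KM95}, see~\cite{ABDKS23,LS15}.

The change of variables~\eqref{eq:P} below is the one of Fukuma, Kawai and Nakayama~\cite{FKN92}, as pointed out in~\cite{DSV26,AB26}. The equality of the $(p,q)$ and $(q,p)$ free energies is stated by Eynard and Orantin in~\cite{EO13}; see also~\cite{Hoc25}. The existence part of our theorem is a version of these results, and we give a short proof that uses only the one-point swap formula.

The main new assertions are the uniqueness of the transformation and its non-existence outside the three cases above. Their proofs use an Artinian ring that Fantechi, G\"ottsche and van Straten~\cite{FGvS99} attached to the singularity $x^q=y^p$.

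\subsection{Notation}
The following conventions are fixed for the whole text.
\begin{itemize}
\item $2\le p<q$ are coprime integers, and $N\coloneqq p+q$.
\item $(a)_n\coloneqq a(a+1)\cdots(a+n-1)$.
\item For a Laurent series $f$ in $z^{-1}$ we write $f_+$ for its polynomial part, and $\res f\,dz\coloneqq[z^{-1}]f$.
\item $K\coloneqq\{|rq-sp| : 1\le r<p,\ 1\le s<q\}$ labels the Kac table. It consists of the positive integers $pq-ap-bq$ with $a,b\ge1$. Equivalently, it consists of the positive integers outside the semigroup $\Gamma$ generated by $p$ and $q$. Its largest element is $pq-N$.
\item $K_<\coloneqq\{i\in K: i<N\}$ and $K_>\coloneqq\{i\in K:i>N\}$ label the \emph{relevant} and the \emph{irrelevant} couplings. Note that $N\notin K$.
\end{itemize}

\section{Basic setup and the main theorem}

\subsection{Minimal string spectral curve side}
Fix $u\neq0$. The Chebyshev curve is the pair of polynomials in $z=w+u/w$ given by
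\begin{equation}\label{eq:cheb}
x=w^p+u^pw^{-p},\qquad y=w^q+u^qw^{-q}.
\end{equation}
The cosmological constant is $\mu=u^p$. The zeros of $x'$ and $y'$ are simple and distinct. For nearby pairs $(x,y)$ let $\omega^{(g)}_n$ be the differentials of topological recursion with $\omega^{(0)}_1=y\,dx$ and $\omega^{(0)}_2=B=dz_1dz_2/(z_1-z_2)^2$. The recursion kernel is $\frac12\int_{\sigma(z)}^zB(z_0,\cdot)\big/\big(\omega^{(0)}_1(z)-\omega^{(0)}_1(\sigma(z))\big)$, where $\sigma$ is the local deck transformation of $x$.

For $d\ge q$ consider the space of pairs of polynomials with $x=z^p+O(z^{p-2})$ and $\deg y\le d$. Put $\lambda=x^{1/p}=z+O(z^{-1})$ and expand
\begin{equation}\label{eq:times}
y\,dx=\sum_{i\in\mathbb Z}t_i\lambda^i\frac{d\lambda}{\lambda},\qquad t_i=\res\lambda^{-i}y\,dx,\qquad h_i\coloneqq t_{-i}\quad(i\ge1).
\end{equation}
Here $t_0=0$. A tangent vector defines a polynomial $H$, up to a constant, by $dH=\delta y\,dx-\delta x\,dy$. Then $\delta t_i=\res\lambda^{-i}dH$. When $x'$ and $y'$ are coprime, the map $(\delta x,\delta y)\mapsto H'$ is injective, hence bijective onto the polynomials of degree less than $p+d$. So $t_1,\dots,t_{p+d}$ are local coordinates, and $\partial_{t_i}$ corresponds to $H_i\coloneqq(\lambda^i)_+/i$.

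The variational formula~\cite[Thm.~5.1]{EO07} states that, at fixed values of $x$, we have $\delta\omega^{(g)}_n=\res_zH(z)\,\omega^{(g)}_{n+1}(z,\cdot)$. Hence there are germs of functions $F^{(g)}(t)$ with
\begin{equation}\label{eq:F}
\partial_{t_{i_1}}\cdots\partial_{t_{i_n}}F^{(g)}=\res_{z_1}\cdots\res_{z_n}\prod_{a=1}^n\frac{\lambda(z_a)^{i_a}}{i_a}\;\omega^{(g)}_n .
\end{equation}
They are compatible for different $d$, and we consider them up to additive constants. The two unstable cases read
\begin{equation}\label{eq:unstable}
F_i\coloneqq\partial_{t_i}F^{(0)}=\frac{h_i}{i},\qquad
F_{ik}\coloneqq\partial_{t_i}\partial_{t_k}F^{(0)}=\frac1k\res\lambda^kdH_i=-[\lambda^{-k}]H_i .
\end{equation}
Assign the weights $1,p,q$ to $z,x,y$. Then $t_i$ has weight $N-i$, and $F^{(0)}$ is homogeneous of weight $2N$ up to a constant.

\subsection{The dual side and the question}
Apply the same construction to $(x^\vee,y^\vee)=(y,-x)$. The sign multiplies the stable differentials $\omega^{(g),\vee}_n$ of~\cite{DSV26} by $(-1)^n$, and it makes the polynomial $H$ the same on both sides. All objects are invariant under translations of $z$. With $\nu=y^{1/q}$ the dual times are defined by
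\begin{equation}
-x\,dy=\sum_{j\in\mathbb Z}\tau_j\nu^j\frac{d\nu}{\nu},\qquad h^\vee_j\coloneqq\tau_{-j}.
\end{equation}
We obtain potentials $F^{(g),\vee}(\tau)$ and genus zero derivatives $F^\vee_j$, $F^\vee_{jl}$. The two families of curves share the space
\begin{equation}\label{eq:M}
\cM=\Big\{x=z^p+\sum_{k=2}^pa_kz^{p-k},\quad y=z^q+\sum_{k=1}^qb_kz^{q-k}\Big\}.
\end{equation}
It is cut out by $t_N=p$ and $t_i=0$ for $i>N$. On the dual side it is cut out by $\tau_N=-q$ and $\tau_j=0$ for $j>N$.

For every integer $i<N$ define a polynomial of weight $N-i$ by
\begin{equation}\label{eq:P}
P_i(\tau)\coloneqq\sum_{n\ge1}\frac{(i/p)_{n-1}}{n!\,q^{n-1}}\sum_{\substack{1\le j_1,\dots,j_n<N\\ \sum_a(N-j_a)=N-i}}\tau_{j_1}\cdots\tau_{j_n}.
\end{equation}
Proposition~\ref{prop:relevant} shows that $t_i=P_i(\tau)$ on $\cM$ for $1\le i<N$.

For the curve~\eqref{eq:cheb} we have $x=\nu^p+\mu\nu^{-p}+O(\nu^{p-2q})$. So among $\tau_1,\dots,\tau_{N-1}$ its only non-zero time is $\tau^o_{q-p}=-q\mu$. Its times $t^o_i=P_i(\tau^o)$ vanish unless $2p$ divides $N-i$, and in that case $i\in K$.

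The generating functions of tachyon correlators are obtained by fixing $t_N=p$, $\tau_N=-q$, setting all other times with indices outside $K$ to zero, and expanding at $t^o$ and $\tau^o$. We keep the notation $F^{(g)}$ and $F^{(g),\vee}$ for them. The ring of \emph{regular} series is
\[
\Reg\coloneqq\C[\tau_j:j\in K_<][[\tau_j:j\in K_>]].
\]
Let $\Reg_{w}$ and $\Reg_{\le w}$ denote the series all of whose monomials have weight $w$ and at most $w$, respectively.

\begin{definition}\label{def:res}
A \emph{resonance transformation} is a substitution $t_i=\Phi_i(\tau)\in\Reg_{N-i}$, $i\in K$, such that $\Phi(\tau^o)=t^o$ and the coefficient $\kappa_i$ of $\tau_i$ in $\Phi_i$ is non-zero. It is \emph{normalized} if all $\kappa_i=1$. It \emph{realizes the swap in genus $g$} if $F^{(g)}\circ\Phi-F^{(g),\vee}\in\Reg$. The same terms are used on the relevant couplings, where $K$ is replaced by $K_<$.
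\end{definition}

This is the usual class of substitutions, cf.~\cite[Eqs.~(1.6)--(1.7)]{BR15}, with arbitrary normalization factors $\kappa_i$. By homogeneity, the last condition says that the correlators of the two sides differ by polynomials in $\mu$. In genus zero it also implies that the difference lies in $\Reg_{2N}+\C$. Thus the analogue of Artemev's conjecture for the $(p,q)$ model is that some resonance transformation realizes the swap in all genera.

\subsection{The exact range of Artemev's conjecture}
The integers in $\{1,\dots,N-1\}\setminus K$ are the multiples of $p$ and the number $q$. Set $\tau_{kp}=0$ for all $k$. The equation $P_q(\tau)=0$ then expresses $\tau_q$ as a polynomial in the $\tau_j$, $j\in K_<$. Let $\Phi^\can_i$, $i\in K_<$, and $G^\can$ be the results of these substitutions in $P_i$ and in
\begin{equation}\label{eq:G}
G\coloneqq\frac1{2N}\sum_{i=1}^{N-1}\frac{N-i}{i}\,P_iP_{-i}.
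\end{equation}

\begin{theorem}\label{thm:main}
Let $2\le p<q$ be coprime.
\begin{enumerate}
\item On the relevant couplings we have, for all $g\ge0$,
\begin{equation}\label{eq:main}
F^{(g)}\circ\Phi^\can=F^{(g),\vee}+\delta_{g,0}\,G^\can .
\end{equation}
No other normalized resonance transformation of the relevant couplings realizes the swap in genus $0$.
\item A resonance transformation of the whole Kac table that realizes the swap in all genera exists if and only if
\begin{equation}\label{eq:simple}
p=2\qquad\text{or}\qquad(p,q)\in\{(3,4),(3,5)\},
\end{equation}
that is, if and only if $x^q=y^p$ is a simple singularity, of type $A_{q-1}$, $E_6$ or $E_8$.
\item If~\eqref{eq:simple} fails, then no resonance transformation realizes the swap even in genus $0$. More generally, there are no $\Phi_i\in\Reg_{\le N-i}$, $i\in K$, with $\kappa_i\ne0$ and $\Phi(\tau^o)=t^o$, and no constant $C\neq0$, such that
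\begin{equation}\label{eq:nogo}
C\,F^{(0)}\circ\Phi-F^{(0),\vee}\in\Reg_{\le2N}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\res x^k\omega^{(g)}_1=0$ and $\res y\,\omega^{(g),\vee}_1=0$. For $g\ge1$ this follows from the linear loop equations, and for $g=0$ the forms are polynomial. So $F^{(g)}$ does not depend on $t_{kp}$, and $F^{(g),\vee}$ does not depend on $\tau_q$. Restricting Proposition~\ref{prop:relevant} to the locus $\tau_{kp}=0$, $t_q=0$ gives~\eqref{eq:main}. Uniqueness is Proposition~\ref{prop:unique}, and part (3) is Proposition~\ref{prop:nogo}.

Finally, $K_>$ is empty if and only if $pq-N<N$, that is, $(p-2)(q-2)<4$. This is condition~\eqref{eq:simple}. So part (2) follows from parts (1) and (3).
\end{proof}

\begin{remark}
For $p=2$, the polynomials $P_{q-2l}$ give the resonance transformation of~\cite{Art25,DSV26}. The coupling $\tau_k$ of these papers is our $\tau_{q-2k}/(2qu^{k+1})$, and their time $t_l$ is our $t_{q-2l}/2$. So~\eqref{eq:main} recovers the main theorem of~\cite{DSV26}, up to normalization and the convention for the unstable terms.

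For $(3,4)$ the transformation $\Phi^\can$ is
\[
t_5=\tau_5,\qquad t_2=\tau_2,\qquad t_1=\tau_1+\tfrac1{216}\tau_5^3 .
\]
For $(3,5)$, with $b=\tau_7/15$, it is
\[
t_7=\tau_7,\quad t_4=\tau_4-225b^4,\quad t_2=\tau_2+5b^2\tau_4-410b^6,\quad t_1=\tau_1+b\tau_2-2b^3\tau_4+340b^7 .
\]
\end{remark}

\begin{remark}
Part (3) allows terms of lower weight. It therefore also excludes transformations whose coefficients contain arbitrary non-negative powers of $u$, and not just powers of $\mu$. The theorem compares the two spectral curve descriptions with each other. It makes no claim about worldsheet amplitudes, or about substitutions that switch on times outside the Kac table.
\end{remark}

\section{Explicit computation for the relevant couplings}

The only property of the swap formula needed here is the order of growth of its terms at $z=\infty$.

\begin{proposition}\label{prop:relevant}
On $\cM$ we have $t_i=P_i(\tau)$ for $1\le i<N$. Near the Chebyshev curve in $\cM$ we have $dF^{(g)}-dF^{(g),\vee}=\delta_{g,0}\,dG$ for all $g\ge0$.
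\end{proposition}

\begin{proof}
Write $x=\nu^p(1-s)$ with $s=\frac1q\sum_{j<N}\tau_j\nu^{j-N}$, where the sum includes negative $j$. For $i<N$, $i\ne p$, integration by parts gives
\begin{equation}\label{eq:lagrange}
t_i=\frac{p}{i-p}\res x^{1-i/p}dy=\frac{pq}{i-p}\,[\nu^{i-N}](1-s)^{1-i/p}.
\end{equation}
For $i=p$ it gives $t_p=-q[\nu^{-q}]\log(1-s)$. In both cases the expansion in $s$ is the sum~\eqref{eq:P}, except that negative $j_a$ are allowed. Since $h^\vee_j$ has weight $N+j$, it cannot occur in $t_i$ for $i\ge1$. Hence $t_i=P_i(\tau)$.

For $1\le i<N$ the weight of $h_i$ is less than $2N$, so $h_i$ is at most linear in the $h^\vee_j$. By~\eqref{eq:lagrange}, the coefficient of $h^\vee_j$ is
\[
[\nu^{j-i}](1-s)^{i/p}=\res\lambda^i\nu^{-j}\frac{d\nu}\nu=\frac ij\res\nu^{-j}dH_i=\frac ij\,\frac{\partial\tau_j}{\partial t_i}.
\]
Therefore $F_i=P_{-i}/i+\sum_j(\partial\tau_j/\partial t_i)F^\vee_j$, that is,
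\[
dF^{(0)}-dF^{(0),\vee}=\sum_{i=1}^{N-1}\frac{P_{-i}}{i}\,dP_i .
\]
This is a closed polynomial form of weight $2N$. Contracting it with the Euler vector field shows that it equals $dG$.

Now let $g\ge1$. The forms $\omega^{(g)}_1$ and $\omega^{(g),\vee}_1$ are holomorphic at infinity. So~\eqref{eq:F} gives
\[
\delta F^{(g)}-\delta F^{(g),\vee}=\res H\big(\omega^{(g)}_1-\omega^{(g),\vee}_1\big).
\]
A tangent vector to $\cM$ has $\deg H<N$, so this residue vanishes by Lemma~\ref{lem:order} below.
\end{proof}

\begin{lemma}\label{lem:order}
For $g\ge1$ and a curve in $\cM$ near the Chebyshev curve, we have $\omega^{(g),\vee}_1-\omega^{(g)}_1=O(z^{-N})\,dz/z$.
\end{lemma}

\begin{proof}
The swap formula~\cite[Eq.~(1.13)]{ABDKS22} holds when the zeros of $dx$ and $dy$ are simple and distinct. For $n=1$ and in our conventions it reads
\begin{equation}\label{eq:swap}
\omega^{(g),\vee}_1=dy\sum_{k\ge1}(-\partial_y)^{k-1}\Big(\frac{dx}{dy}\,[\hbar^{2g}v^k]\,e^{W}\Big),
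\end{equation}
where
\[
W=-vy+\sum_{m\ge1}\sum_{\tilde g\ge0}\frac{\hbar^{2\tilde g-2+2m}v^m}{m!}\prod_{a=1}^m\mathcal S(\hbar v\partial_{x_a})\frac{\tilde\omega^{(\tilde g)}_m}{dx_1\cdots dx_m}\bigg|_{z_1=\dots=z_m=z}.
\]
Here $\mathcal S(\zeta)=(e^{\zeta/2}-e^{-\zeta/2})/\zeta$, $\tilde\omega^{(0)}_2=d_1d_2\log\frac{z_1-z_2}{x_1-x_2}$, and $\tilde\omega^{(\tilde g)}_m=\omega^{(\tilde g)}_m$ in all other cases. The term $k=1$ of~\eqref{eq:swap} is $\omega^{(g)}_1$.

A stable differential is a finite sum of products of $1$-forms holomorphic at infinity. Each division by $dx$ and each derivative $\partial_x$ lowers the order of growth by $p$. Hence the stable differentials contribute $O(z^{-kp})$ to $[v^k]W$. The same holds for $\tilde\omega^{(0)}_2$, because $(x_1-x_2)/(z_1-z_2)$ is a polynomial of degree $p-1$ whose restriction to the diagonal also has degree $p-1$. The form $\omega^{(0)}_1$ contributes only for $k\ge3$, by a multiple of $\partial_x^{k-1}y=O(z^{N-kp})$.

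Thus a term of $[v^k]e^W$ with $l$ factors of the last kind is $O(z^{lN-kp})$, and $3l\le k$. Its contribution to~\eqref{eq:swap} is
\begin{equation}\label{eq:order}
O\big(z^{-(k-1-l)N}\big)\,dz/z .
\end{equation}
For $k\ge2$ we have $k-1-l\ge1$, which proves the lemma.
\end{proof}

\begin{remark}
The same computation shows what happens beyond the relevant range. Pair~\eqref{eq:swap} with $\nu^{N+2}/(N+2)$ for $g\ge2$. By~\eqref{eq:order} only $k=1,2$ contribute, since the term $k=3$, $l=1$ has genus $1$. In the expansion of $\nu^{N+2}$, the only positive power of $\lambda$ whose coefficient involves some $h_i$ is $\lambda$ itself, through the term $\frac{N+2}{pq}h_1\lambda$. Taking the leading coefficient of the term $k=2$, we obtain on $\cM$
\[
\partial_{\tau_{N+2}}F^{(g),\vee}=\sum_{i\le N+2}c_i(t)\,\partial_{t_i}F^{(g)}+\frac1{2pq}\Big(\partial_{t_1}^2F^{(g-1)}+\sum_{g_1+g_2=g}\partial_{t_1}F^{(g_1)}\partial_{t_1}F^{(g_2)}\Big),
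\]
with polynomials $c_i$. So the swap produces a second order operator. The next section shows that its genus zero counterpart cannot be absorbed by a resonance transformation.
\end{remark}

\section{Uniqueness and the obstruction}

\subsection{The ring of polynomial curves}
Let $\cA=\C[a_k,b_k]$ be the graded coordinate ring of $\cM$. It contains all $t_i$, $\tau_j$, $F_{ik}$ and $F^\vee_{jl}$. Put
\begin{equation}
r_k\coloneqq F_{1k}=\frac1k\res\lambda^kdz,\qquad\text{so that}\qquad z=\lambda-\sum_{k\ge1}r_k\lambda^{-k}.
\end{equation}
The element $r_k$ has weight $k+1$, and $r_k=0$ if $p\mid k$. For $k<p$ it equals $a_{k+1}/p$ plus a polynomial in $a_2,\dots,a_k$. Moreover $p\,y=\sum_{i=p}^Nt_i(\lambda^{i-p})_+$. Hence $r_1,\dots,r_{p-1},t_p,\dots,t_{N-1}$ are free generators of $\cA$. By~\eqref{eq:P}, so are $r_1,\dots,r_{p-1},\tau_p,\dots,\tau_{N-1}$. It follows that
\[
\cA_K\coloneqq\cA/(t_i:i\notin K,\ 1\le i<N),\qquad \cA^\vee_K\coloneqq\cA/(\tau_j:j\notin K,\ 1\le j<N)
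\]
are polynomial rings. Taylor expansion at the Chebyshev curve embeds them into the formal series in $t_i-t_i^o$ and in $\tau_j-\tau^o_j$, respectively, with $i,j\in K_<$.

From~\eqref{eq:times} we get
\begin{equation}\label{eq:E}
E\coloneqq q\,y\,dx-p\,x\,dy=\sum_{i<N}(N-i)t_i\lambda^i\frac{d\lambda}\lambda=\sum_{i=1}^{N-1}(N-i)t_i\,dH_i .
\end{equation}
The last equality holds because $E$ is polynomial. Pairing with $\lambda^k/k$ gives
\begin{equation}\label{eq:euler}
(N+k)F_k=\sum_{i=1}^{N-1}(N-i)t_iF_{ik}.
\end{equation}

Define
\[
R\coloneqq\cA/(t_1,\dots,t_{N-1}).
\]
By~\eqref{eq:E}, this is the quotient by the coefficients of $E$. A homomorphism from $R$ to a $\C$-algebra is thus a pair~\eqref{eq:M} over that algebra with $E=0$, or equivalently with $y=\lambda^q$. This is the ring of~\cite{FGvS99}; see also~\cite{Gor11,OY17}. Since $p$ and $q$ are coprime, the only such pair over $\C$ is $(z^p,z^q)$. So $R$ is finite-dimensional, and $t_1,\dots,t_{N-1}$ is a regular sequence in any order.

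The key fact, proved in Section~\ref{sec:lemma}, is the following.

\begin{lemma}\label{lem:key}
For every $k\in K$ the image of $r_k$ in $R$ is non-zero.
\end{lemma}

\subsection{Uniqueness}

\begin{lemma}\label{lem:indep}
The elements $1$ and $F_k$, $k\in K$, of $\cA_K$ are linearly independent over $\C[t_i:i\in K_<]$.
\end{lemma}

\begin{proof}
Filter $\cA_K$ by the powers of the ideal $(t_i:i\in K_<)$. This ideal is generated by a regular sequence, so the associated graded ring is $R[t_i:i\in K_<]$. Grade the latter also by the weight in $R$. By~\eqref{eq:euler}, the class $\bar F_k$ of $F_k$ in degree one is $\frac{N-1}{N+k}t_1r_k$ plus terms of $R$-weight greater than $k+1$.

A non-trivial relation $c_0+\sum_kc_kF_k=0$ gives, in the lowest degree, a non-trivial relation $\bar c_0+\sum_k\bar c_k\bar F_k=0$ with complex polynomials $\bar c_0$, $\bar c_k$. Its part of $R$-weight $0$ gives $\bar c_0=0$. Let $k$ be minimal with $\bar c_k\ne0$. The part of $R$-weight $k+1$ gives $\bar c_kt_1r_k=0$, which contradicts Lemma~\ref{lem:key}.
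\end{proof}

\begin{proposition}\label{prop:unique}
If a normalized resonance transformation $\Phi$ of the relevant couplings realizes the swap in genus $0$, then $\Phi=\Phi^\can$.
\end{proposition}

\begin{proof}
The map $\psi=\Phi\circ(\Phi^\can)^{-1}$ is a weight-preserving unipotent polynomial automorphism. Hence $\psi=\exp\xi$ for a polynomial vector field $\xi=\sum_i\xi_i\partial_{t_i}$, and $\psi^\theta=\exp(\theta\xi)$ is polynomial in $\theta$. Let $V$ be the finite-dimensional space of polynomials of weight at most $2N$. We know that $\psi(t^o)=t^o$ and $F^{(0)}\circ\psi-F^{(0)}\in V$. By iteration,
\[
\psi^\theta(t^o)=t^o,\qquad F^{(0)}\circ\psi^\theta-F^{(0)}\in V
\]
for all positive integers $\theta$. Each Taylor coefficient at $t^o$ depends polynomially on $\theta$, so both statements hold for all $\theta\in\C$. Differentiating at $\theta=0$ gives $\sum_i\xi_iF_i\in V$. By Lemma~\ref{lem:indep}, $\xi=0$.
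\end{proof}

\subsection{The obstruction}
In this subsection we assume that~\eqref{eq:simple} fails. Then $p\ge3$ and $N\ge9$.

For $m=1,2$ we have $m<p$, so $N+m\in\Gamma$ if and only if $p\mid q+m$ or $q=p+m$. This happens for both values of $m$ only when $(p,q)$ is $(3,4)$ or $(3,5)$. Hence
\begin{equation}\label{eq:cases}
N+1\in K\qquad\text{or}\qquad N+2\in K .
\end{equation}

We will detect the obstruction on the locus where $t_1$ is the only non-zero relevant time. Its coordinate ring is
\[
L\coloneqq\cA/(t_2,\dots,t_{N-1})=\cA/(\tau_2,\dots,\tau_{N-1})=\C[r_1,\dots,r_{p-1}]/(t_2,\dots,t_{p-1}).
\]
In $L$ the element $t_1=\tau_1$ is not a zero divisor, and $L/(t_1)=R$. In the last presentation $y=qH_q$. So the relations have weights $q+1,\dots,N-2$, and the lowest one is $t_{p-1}=-pq\,r_q$.

\begin{lemma}\label{lem:relations}
Let $\alpha,\beta,\gamma\in\C$.
\begin{enumerate}
\item If $N+1\in K$ and $\alpha h_{N+1}+\beta t_1h_2=0$ in $L$, then $\alpha=\beta=0$.
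\item Suppose that $N+2\in K$ or $\alpha=0$. If $\alpha h_{N+2}+\beta t_1h_3+\gamma h_1^2=0$ in $L$, then $\gamma=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:euler}, $h_k$ is a non-zero scalar multiple of $t_1r_k$ in $L$. Divide the relation by $t_1$ and reduce modulo $t_1$. Lemma~\ref{lem:key} gives $\alpha=0$ in both cases. Now divide by $t_1$ again. We get a relation of weight at most $4\le q$, which therefore holds in $\C[r_1,\dots,r_{p-1}]$. There $r_2\ne0$, and $r_1^2$ is not a multiple of $r_3$.
\end{proof}

\begin{lemma}\label{lem:expansions}
Put $f=\dfrac{\lambda^{N+1}}{N+1}+\dfrac{t_1\lambda^2}{pq}$. The following identities hold in $L$:
\begin{align}
F^\vee_{N+1}&=F_{N+1}+\frac{2}{pq}\,t_1F_2,\label{eq:first}\\
F^\vee_{N+2}&=F_{N+2}+\frac{h_1^2+2t_1h_3}{2pq},\label{eq:second}\\
F^\vee_{N+1,N+1}&\equiv\res f\,df_++\frac{h_{N+2}}{pq}+\frac{p+1}{2p^2q^2}\,h_1^2\pmod{\C\,t_1h_3}.\label{eq:third}
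\end{align}
\end{lemma}

\begin{proof}
In $L$ we have $y=\lambda^q(1+\eta)$ with $p\,\eta=t_1\lambda^{1-N}+\sum_{k\ge1}h_k\lambda^{-N-k}$. Thus
\[
[\lambda^{-2N-1}]\eta^2=\frac{2t_1h_2}{p^2},\qquad[\lambda^{-2N-2}]\eta^2=\frac{h_1^2+2t_1h_3}{p^2},\qquad\eta^3=O(\lambda^{3-3N}).
\]
Since $3N-3>2N+2$, the cube of $\eta$ does not contribute below. Integration by parts gives
\[
h^\vee_j=\frac q{j+q}\res\nu^{j+q}dx=\frac{pq}{j+q}\,[\lambda^{-N-j}](1+\eta)^{1+j/q}.
\]
For $j=N+1$ and $j=N+2$ this yields~\eqref{eq:first} and~\eqref{eq:second}.

Now let $j=N+1$ and $f^\vee=\nu^j/j=\lambda^j(1+\eta)^{j/q}/j$. Then $f^\vee-f=O(1)$, so $df^\vee_+=df_+$. By~\eqref{eq:unstable},
\[
F^\vee_{jj}-\res f\,df_+=\res(f^\vee-f)\,df_+=\res(f^\vee-f)\,df=\res f^\vee df .
\]
The last residue equals
\[
\frac1j[\lambda^{-2N-2}](1+\eta)^{j/q}+\frac{2t_1}{pqj}[\lambda^{-N-3}](1+\eta)^{j/q}
=\frac{h_{N+2}}{pq}+\frac{j-q}{2p^2q^2}\,(h_1^2+2t_1h_3)+\frac{2t_1h_3}{p^2q^2}.
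\]
As $j-q=p+1$, this proves~\eqref{eq:third}.
\end{proof}

\begin{proposition}\label{prop:nogo}
If~\eqref{eq:simple} fails, there are no $\Phi$ and $C$ as in part (3) of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Suppose that they exist, and let $D\in\Reg_{\le2N}$ be the difference~\eqref{eq:nogo}. Write $\partial_j=\partial_{\tau_j}$. All derivatives below are evaluated at zero irrelevant couplings. There $\Phi_i=0$ for $i\in K_>$, because every monomial of $\Phi_i$ has negative weight.

\smallskip\emph{Step 1: passing to polynomial identities.}
Composition with $\Phi$ defines a homomorphism $\phi$ from $\cA_K$ to the formal series in $\tau_j-\tau_j^o$, $j\in K_<$. The chain rule gives, for $j,l\in K$,
\begin{align}
C\sum_{i\in K}\partial_j\Phi_i\,\phi(F_i)&=F^\vee_j+\partial_jD,\label{eq:chain1}\\
C\sum_{i,k\in K}\partial_j\Phi_i\,\partial_l\Phi_k\,\phi(F_{ik})+C\sum_{i\in K}\partial_j\partial_l\Phi_i\,\phi(F_i)&=F^\vee_{jl}+\partial_j\partial_lD.\label{eq:chain2}
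\end{align}
The polynomial $\partial_j\Phi_i$ has weight at most $j-i$. So the matrix $(\partial_j\Phi_i)$ is triangular with diagonal entries $\kappa_i$, and it has a polynomial inverse. Solving the two equations shows that $\phi(F_i)$ and $\phi(F_{ik})$ belong to $\cA^\vee_K$ and have weights at most $N+i$ and $i+k$.

The ring $\cA_K$ is generated by the $r_k=F_{1k}$, $k<p$, and the times. Hence $\phi$ maps $\cA_K$ to $\cA_K^\vee$ and does not increase weights. Replace $\phi$, $\Phi_i$ and $D$ by their components of top weight. Then $\phi$ is a graded homomorphism with $\phi(t_i)=\Phi_i$, and~\eqref{eq:chain1}, \eqref{eq:chain2} still hold.

For $i\ge2$ the polynomial $\Phi_i$ has weight less than $N-1$, so it does not involve $\tau_1$. Therefore $\phi$ induces a graded endomorphism of $L$, with $\phi(t_1)=\kappa_1t_1$. From now on we work in $L$. There a homogeneous polynomial in the $\tau_j$ vanishes unless its weight is a non-negative multiple of $N-1$.

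\smallskip\emph{Step 2: $\phi$ is a rescaling of $z$.}
Let $j,l\in K$ with $j+l<N-1$. We have $F^\vee_{jl}=F_{jl}$ in $R$, since $\nu=\lambda$ there. The rings $L$ and $R$ agree in weights below $N-1$. So~\eqref{eq:chain2} becomes
\begin{equation}\label{eq:eigen}
C\kappa_j\kappa_l\,\phi(F_{jl})=F_{jl}.
\end{equation}
In particular $\phi(r_k)=c_kr_k$ with $c_k\ne0$ for $k<p$. Thus $\phi$ lifts to a diagonal automorphism $\hat\phi$ of $\C[r_1,\dots,r_{p-1}]$.

Since $H_2=\frac12z^2+r_1$, we have
\[
F_{2k}=r_{k+1}-\frac12\sum_{a+b=k}r_ar_b .
\]
For $k<p$ its weight is at most $q$, so by~\eqref{eq:eigen} it is an eigenvector of $\hat\phi$. This gives $c_{k+1}=c_1c_{k-1}$ for $2\le k\le p-2$.

We claim that also $c_2^2=c_1^3$. For $p\ge5$ this follows from the case $k=4$, which gives $c_2^2=c_1c_3$. For $p=3$ and $p=4$, direct expansion of $\res x^{5/p}dz$ gives
\[
r_5=r_2^2-\tfrac13r_1^3\qquad\text{and}\qquad r_5=r_1r_3+\tfrac12r_2^2,
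\]
respectively. If $q\ge7$, then $5\in K$ and $L$ has no relations in weight $6$, so $r_5$ is an eigenvector of $\hat\phi$ by~\eqref{eq:eigen}. The only remaining case is $(p,q)=(4,5)$. There $r_5$ spans the relations of weight $6$, so it is again an eigenvector. This proves the claim.

With $\zeta=c_2/c_1$ we conclude that $c_k=\zeta^{k+1}$. So $\phi$ multiplies elements of weight $w$ by $\zeta^w$. In particular $\kappa_1=\zeta^{N-1}$, and~\eqref{eq:eigen} with $j=l=1$ gives $C\zeta^{2N}=1$. After replacing $\Phi_i$ by $\zeta^{i-N}\Phi_i$, equations~\eqref{eq:chain1} and~\eqref{eq:chain2} hold in $L$ with $C=1$ and $\phi=\mathrm{id}$.

\smallskip\emph{Step 3: the contradiction.}
The derivatives $\partial_{N+1}D$, $\partial_{N+2}D$ and $\partial^2_{N+1}D$ have weight $2N+1$ or $2N+2$. Neither number is a multiple of $N-1$, so these derivatives vanish in $L$.

Suppose first that $N+2\in K$. The polynomial $\partial_{N+2}\Phi_i$ has weight $N+2-i$, so it vanishes in $L$ unless $i=N+2$ or $i=3$. Equation~\eqref{eq:chain1} then says that $F^\vee_{N+2}\in\C h_{N+2}+\C t_1h_3$. This contradicts~\eqref{eq:second} and Lemma~\ref{lem:relations}(2).

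Suppose now that $N+2\notin K$. By~\eqref{eq:cases}, $N+1\in K$. The polynomial $\partial_{N+1}\Phi_i$ vanishes in $L$ unless $i=N+1$ or $i=2$. Equations~\eqref{eq:chain1}, \eqref{eq:first} and Lemma~\ref{lem:relations}(1) force
\[
\partial_{N+1}\Phi_{N+1}=1,\qquad\partial_{N+1}\Phi_2=\frac{2t_1}{pq}.
\]
By~\eqref{eq:unstable}, the first sum in~\eqref{eq:chain2} for $j=l=N+1$ therefore equals $\res f\,df_+$. The polynomial $\partial^2_{N+1}\Phi_i$ has weight $N+2-i$, and $N+2\notin K$. So the second sum lies in $\C t_1h_3$. Comparing with~\eqref{eq:third}, we obtain
\begin{equation}\label{eq:last}
\frac{h_{N+2}}{pq}+\frac{p+1}{2p^2q^2}\,h_1^2\in\C\,t_1h_3 .
\end{equation}

Since $N+2\in\Gamma$, either $p\mid N+2$ or $N+2=2q$. In the first case $h_{N+2}=0$. In the second case $h^\vee_{N+2}=0$, and~\eqref{eq:second} gives $h_{N+2}=-(h_1^2+2t_1h_3)/p$. Modulo $\C t_1h_3$, the left hand side of~\eqref{eq:last} is then
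\[
\frac{p+1}{2p^2q^2}\,h_1^2\qquad\text{or}\qquad-\frac{q+1}{2p^2q^2}\,h_1^2,
\]
respectively. Both contradict Lemma~\ref{lem:relations}(2).
\end{proof}

\subsection{Algebraic lemma}\label{sec:lemma}
It remains to prove Lemma~\ref{lem:key}. We use the following theorem of Wiebe~\cite{Wie69}. Let $f_1,\dots,f_n$ be a homogeneous regular sequence in a positively graded ring $\C[X_1,\dots,X_n]$, and write $f_i=\sum_jM_{ij}X_j$. Then $\det M$ generates the socle of the quotient by $(f_1,\dots,f_n)$. In particular, it is non-zero there.

The deformations in Step 2 below were suggested by the relation between $R$ and rational Cherednik algebras~\cite{Gor11,OY17}. The proof does not use this relation.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
\emph{Step 1: the case $k=pq-N$.}
Since $t_{N-1}=pb_1$, we may set $b_1=0$. Then $R$ is the quotient of $\C[a_2,\dots,a_p,b_2,\dots,b_q]$ by the coefficients of $z,\dots,z^{N-2}$ in
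\[
zE/dz=q\,y\,(zx'-px)-p\,x\,(zy'-qy)=-q\,y\sum_kk\,a_kz^{p-k}+p\,x\sum_kk\,b_kz^{q-k}.
\]
This is a presentation as in Wiebe's theorem. Up to non-zero scalings of the columns, $M$ is the matrix of the map $(A_1,A_2)\mapsto yA_1+xA_2$. Its source is the pairs with $\deg A_1\le p-2$ and $\deg A_2\le q-2$. Its target is the polynomials of degree at most $N-2$ modulo constants.

Let $Y$ be the matrix of multiplication by $y$ on $R[z]/(x)$ in the basis $1,z,\dots,z^{p-1}$. Since $x$ is monic, we can eliminate $A_2$ by division by $x$. So the image of $\det M$ in $R$ is a non-zero scalar multiple of the minor of $Y$ obtained by deleting the row of $1$ and the column of $z^{p-1}$. Up to sign, this minor is the coefficient of $z^{p-1}$ in $\operatorname{adj}(Y)\cdot1$.

Over $R$ we have $y=\lambda^q$. Hence $\operatorname{tr}Y^n=\res y^ndx/x=p\res\lambda^{nq}d\lambda/\lambda=0$ for all $n\ge1$. By Newton's identities, the characteristic polynomial of $Y$ is a monomial, and therefore $\operatorname{adj}(Y)=(-Y)^{p-1}$. The minor thus equals
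\[
\pm\res\frac{y^{p-1}dz}{x}=\pm\res\lambda^{pq-N}dz .
\]
By Wiebe's theorem, $r_{pq-N}\ne0$ in $R$.

\smallskip\emph{Step 2: if $r_k=0$ in $R$, then $\lambda^k\in R[z]$.}
For $n\ge0$ let $e_n=(z^{n+1}\lambda'/\lambda)_+$. This is a monic polynomial of degree $n$. Over $R[\epsilon]/(\epsilon^2)$ put
\[
\tilde\lambda=\lambda+\epsilon\,(e_n\lambda-z^{n+1}\lambda')=\lambda\big(1+\epsilon\,O(z^{-1})\big).
\]
Then
\[
\tilde\lambda^p=x+\epsilon\,(p\,e_nx-z^{n+1}x'),\qquad\tilde\lambda^q=y+\epsilon\,(q\,e_ny-z^{n+1}y')
\]
are monic polynomials of degrees $p$ and $q$. After a translation of $z$, they are the images of $x$ and $y$ under a homomorphism $R\to R[\epsilon]/(\epsilon^2)$. Residues are invariant under translation, so $r_k=0$ implies $\res\tilde\lambda^kdz=0$.

The coefficient of $\epsilon$ in this equation is, after integration by parts,
\[
\res\big(k\,e_n+(n+1)z^n\big)\lambda^kdz=0 .
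\]
The polynomial in brackets has degree $n$ and leading coefficient $k+n+1$. By induction, $\res z^n\lambda^kdz=0$ for all $n\ge0$. So $\lambda^k$ is a polynomial.

\smallskip\emph{Step 3: conclusion.}
Let $k=pq-ap-bq\in K$ with $a,b\ge1$, and suppose that $r_k=0$ in $R$. By Step 2, $\lambda^{pq-N}=\lambda^kx^{a-1}y^{b-1}$ is a polynomial over $R$. Hence $r_{pq-N}=0$, which contradicts Step 1.
\end{proof}

\end{document}
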